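\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gs}{G^{\mathrm{sm}}}

\begin{document}

\begin{center}
{\LARGE\bf The maximal genus of curves of large degree\\[1mm] lying on no hypersurface of given degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
For $r\ge7$ and all sufficiently large $m$ we determine the maximal genus of a curve of large degree in $\PP^r$ which lies on no hypersurface of degree $m$. Both smooth curves and arbitrary integral curves are treated. In this range we thereby solve a problem of Chiantini, Ciliberto and Di Gennaro. The maximum is attained on scrolls which need not be rational, and it can be smaller than the best upper bound known so far.
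\end{abstract}

\section*{Introduction}

We work over $\mathbb C$. Given $r\ge3$ and $m\ge2$, let $G(d)$ be the greatest arithmetic genus of an integral curve of degree $d$ in $\PP^r$ which lies on no hypersurface of degree $m$. Let $\Gs(d)$ be the corresponding number for smooth connected curves. For $r=3$ their determination is Halphen's problem, which Gruson and Peskine [GP] solved for large $d$. For $r\ge4$ and large $d$ the question was raised in [CCD], p.~229; see also the introduction of [DM].

The answer involves the following numbers. Put $N:=\binom{m+r}{r}$ and
$$\sigma:=\frac{N-m-1}{\binom{m+1}2},\qquad s:=\lceil\sigma\rceil,\qquad \beta:=(s-\sigma)\binom{m+1}2 .$$
Divide the integer $\beta$ by $m+1$:
$$\beta=(m+1)\pi+\varepsilon\qquad(0\le\varepsilon\le m).$$
A smooth scroll of degree $s$ over a curve of genus $\pi$ has the Hilbert polynomial
$$P(n):=s\binom{n+1}2+(n+1)(1-\pi),$$
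and $P(m)=N+\varepsilon$. Set $g(d):=\max_{n\in\mathbb N}\,(nd+1-P(n))$. If $d-1=ns+e$ with $0\le e<s$, then
$$g(d)=s\binom n2+n(e+\pi)+\pi+\max(0,e+\pi-s).$$
We prove that for $r\ge7$, $m\ge m_0(r)$ and $d\ge d_0(r,m)$
$$\Gs(d)=g(d)\qquad\text{and}\qquad G(d)=g(d)+\varepsilon$$
(Theorem \ref{main}). For every $d>ms$ we find both numbers up to a factor $1+O(m^{2-r})$, and we find them exactly if $\sigma$ is an integer (Theorem \ref{alld}). The bounds $m_0$ and $d_0$ are not made explicit. The cases $r\le6$ and small $m$ are not covered.

Section 1 estimates the number of forms vanishing on a rational curve to which many small surfaces are attached. Such unions occur as hyperplane sections of the degenerate scrolls of Section 2. There we construct a scroll of degree $s$ and genus $\pi$ with $\varepsilon$ double points which lies on no hypersurface of degree $m$ (Theorem \ref{scroll}). In Section 3 we show that no other surface carries curves of greater genus and large degree.

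The closest earlier results are those of Di Gennaro [D] and of Di Gennaro and Marini [DM]. For integral $\sigma$ the inequality $G(d)\le g(d)$ is proved in [D] for large $d$. It is shown there to be sharp if and only if some surface of degree $s$ lies on no hypersurface of degree $m$. Such surfaces were known for $r\ge5$ and $m=2,3$ by work of Ballico and Ellia [BE2]. For non-integral $\sigma$ an upper bound is given in [DM], and it is shown to be sharp for $r=6$, $m=2$, $3\mid d$. For $m\ge4$ these papers leave even the coefficient of $d^2$ in $G(d)$ open. We shall see that the bound of [DM] can be too large by an amount which grows linearly with $d$ (Example \ref{ex}).

Our construction uses the Horace method of [Hi] and [HH], including the use of embedded points at the intersections of components. Passing from an approximate statement to an exact one in large degree is a strategy of Alexander and Hirschowitz [AH]. Lemma \ref{transl} is a version of the stationarity argument of \AA dlandsvik and Nenashev, as developed in [BC1] and [BC2]. Selecting nodes by a non-vanishing minor and then treating them independently is a device used for plane curves in [KKW], Section 3.

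\section{The postulation of rational curves with attached surfaces}

Write $N_n(m):=\binom{m+n}n$. For a projective scheme $Y$ with a morphism to $\PP^n$ let $\kappa_m(Y)$ be the dimension of the space of forms of degree $m$ which vanish on $Y$, and put $h_Y(m):=N_n(m)-\kappa_m(Y)$. The number $\kappa_m$ is upper semicontinuous in flat families. If it is positive, it drops when we add a subscheme passing through a general point.

Suppose that $Y$ contains $Y'$ and $T$, where $T$ lies in a hyperplane $H$ and no associated point of $Y'$ lies in $H$. Restricting forms to $H$ we obtain
\begin{equation}\label{horace}
\kappa_m(Y)\le\kappa_{m-1}(Y')+\kappa_m(T),
\end{equation}
where $\kappa_m(T)$ is computed in $H$.

\begin{Lemma}\label{transl}
Let $Y_1,\dots,Y_k\subset\PP^n$ be subschemes belonging to at most $\tau$ projective equivalence classes. Assume that $h_{Y_j}(m)\le u$ for all $j$ and that $\sum h_{Y_j}(m)\le N_n(m)-\tau u^2$. Then the union $Y$ of general translates of the $Y_j$ satisfies $h_Y(m)=\sum h_{Y_j}(m)$.
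\end{Lemma}

\begin{proof}
The dual $W$ of the space of forms of degree $m$ is an irreducible $GL_{n+1}$-module. The forms vanishing on $Y_j$ have an annihilator $U_j\subset W$ of dimension $h_{Y_j}(m)$. Suppose that the sum $M_0$ of general translates of the $U_j$ is not direct. Then for one of the $U_j$ a new general translate $U$ meets $M_0$ non-trivially.

Let $M_i$ arise from $M_0$ by adding $i$ further general translates from each class. The numbers $\dim(U\cap M_i)$ increase weakly and lie between $1$ and $u$. Hence $K:=U\cap M_i=U\cap M_{i+1}$ for some $i<u$. If we exchange a summand of $M_i$ for the additional summand of the same class in $M_{i+1}$, we get another general $M_i$ inside $M_{i+1}$. So this exchange does not alter $K$. It follows that $K$ is independent of the translates which make up $M_i$.

Moving all of them by a general $\gamma\in GL_{n+1}$, we see that a fixed general $M_i$ contains $\gamma^{-1}K$ for general $\gamma$. As $K\ne0$, irreducibility gives $M_i=W$. But $\dim M_i\le\sum h_{Y_j}(m)+(u-1)\tau u<N_n(m)$.
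\end{proof}

By a {\it piece} we mean a translate of one of the following schemes with marked points.
\begin{enumerate}
\item[(a)] The {\it fork} $\langle e_0,e_1,e_2\rangle\cup\langle e_0,e_1,e_3\rangle\cup\langle e_0,e_2,e_4\rangle$ with the marked point $e_0+e_1+e_2$. Here $h(m)=3\binom{m+1}2+m+1$.
\item[(b)] A smooth {\it quadric} surface with two marked points not on one of its lines. Here $h(m)=(m+1)^2$.
\item[(c)] A {\it pair} of planes which meet in a single point $z$, its {\it node}, with a marked point $\ne z$ on each plane. Here $h(m)=2\binom{m+2}2-1$.
\item[(d)] An {\it augmented pair}, i.e.\ the union of a pair and a tangent vector at $z$ which is not contained in the span of the pair. Here $h(m)=2\binom{m+2}2$.
\end{enumerate}
Every piece lies in a $\PP^5$. Its general hyperplane section is a chain of three lines, a conic or a union of two skew lines, with Hilbert function $h(m)-h(m-1)$ for $m\ge2$.

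A {\it configuration} $T$ of degree $e\ge1$ in $\PP^n$ consists of a morphism $\PP^1\to\PP^n$ of degree $e$ with $w$ marked points and of some pieces. The marked points of the pieces are the images of those of $\PP^1$, each being used once. Let $w_2$ be the number of marked points on pieces of the kinds (b), (c), (d). The degree and the list of the pieces form the {\it type} of $T$. Since $GL_{n+1}$ is doubly transitive with connected stabilizers, the configurations of a given type form an irreducible family. Put
$$c_m(T):=me+1+\sum_{\text{pieces }Y}h_Y(m)-w .$$
We call a type {\it good in degree $m$} if its general member satisfies $\kappa_m(T)\le N_n(m)-c_m(T)$. By the maximal rank theorem for general rational curves [BE1], a type without pieces is good in degree $m$ whenever $me+1\le N_n(m)$.

\begin{Proposition}\label{config}
Let $n\ge6$ and let $m$ be large with respect to $n$. A type $T$ with $e\ge2w$ and $e\ge2nw_2$ is good in degree $m$ in each of the following cases:
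\begin{enumerate}
\item[(i)] $c_m(T)\le N_n(m)-m^{11/2}$.
\item[(ii)] $c_m(T)\le N_n(m)-2m^2$ and $e\ge m^{9/2}$.
\end{enumerate}
\end{Proposition}

The proof consists in repeating the following step.

\begin{Lemma}\label{step}
Let $n\ge6$ and $i\ge10$. Let the type $T'$ arise from $T$ by deleting some pieces and lowering the degree to $e'=e-t$. Put
$$\ell:=N_{n-1}(i)-c_i(T)+c_{i-1}(T'),\qquad v:=e'-t-w .$$
Assume that $e'>nw_2$, $\ell\ge0$, $v\ge0$ and $\ell+v\ge32i^4$. If $T'$ is good in degree $i-1$, then $T$ is good in degree $i$.
\end{Lemma}

\begin{proof}
Fix a hyperplane $H$. Take a configuration $T'$ whose curve $R'$ meets $H$ in $e'$ labelled points and whose pieces are in general position with respect to $H$. Through each of $t$ of these points draw a line in $H$. Place the deleted pieces in $H$, with their marked points at other points of $R'\cap H$.

The resulting unions form an irreducible family. They are limits of configurations of type $T$. Indeed $R'$ and the lines form a stable map of genus $0$, which can be smoothed together with its marked points, and the pieces follow by translation.

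We apply (\ref{horace}) with $Y'=T'$. In $H$ we have the deleted pieces, the $t$ lines, the hyperplane sections of the pieces of $T'$, and at least $v$ unused points of $R'\cap H$. Their Hilbert functions in degree $i$ add up to
$$c_i(T)-c_{i-1}(T')=N_{n-1}(i)-\ell .$$

For a suitable member of the family all these schemes are independent general translates in $H$. To see this, first choose the pieces of $T'$ as general translates. Let $x_1,\dots,x_k\in\mathbb C^n=\PP^n\setminus H$ be the marked points on those pieces which have two of them, so that $k\le w_2$. Fix distinct $t_1,\dots,t_k\in\mathbb C$ and consider
$$\varphi(\xi)=\sum_{j=1}^{e'}\frac{\alpha_j\,y_j}{\xi-b_j}$$
with general $y_j\in\mathbb C^n$ and $b_j\in\mathbb C$. The vectors $y\otimes\bigl(1/(t_l-b)\bigr)_{l}$ span $\mathbb C^n\otimes\mathbb C^k$, so any $nk$ general ones are a basis. Since $e'>nk$, the equations $\varphi(t_l)=x_l$ have a solution with all $\alpha_j\ne0$. Thus we get a curve $R'$ of degree $e'$ through the $x_l$ which meets $H$ in $e'$ general points. Finally move each fork of $T'$ by a translation of $\mathbb C^n$ until its marked point lies on $R'$. This does not change its section with $H$.

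The positive-dimensional schemes in $H$ belong to at most $8$ classes, and each has $h(i)\le2i^2$. Together they contribute at most $N_{n-1}(i)-\ell-v\le N_{n-1}(i)-32i^4$. By Lemma \ref{transl} they impose independent conditions. So do the general points, because $\ell\ge0$. Hence the second summand in (\ref{horace}) equals $\ell$. For the general member of the family both summands are bounded as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{config}]
We construct types $T_m=T,T_{m-1},\dots$ until no pieces are left. Let $e_i$ be the degree of $T_i$, and put $D_i:=N_n(i)-c_i(T_i)$. In Lemma \ref{step} we then have $\ell=D_i-D_{i-1}$. Set $\theta:=32i^4$ in case (i) and $\theta:=0$ in case (ii). As long as pieces remain we shall have
\begin{equation}\label{inv}
D_i\ge\tfrac12m^{11/2},\ e_i=e\quad\text{in case (i)},\qquad D_i\ge m^2,\ e_i\ge0.9\,e\quad\text{in case (ii)}.
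\end{equation}
In particular $N_n(i)\ge m^2$, so $i$ is large.

Suppose that $T_i$ has pieces. If we did not change the type at all, we would have
$$c_i(T_i)-c_{i-1}(T_i)\le\frac3i\,c_i(T_i)\le\frac3i\,N_n(i)\le\frac34\,N_{n-1}(i),$$
hence $\ell\ge\frac14N_{n-1}(i)\ge\theta$. Deleting a piece lowers $\ell$ by at most $2i^2$, and lowering the degree by one lowers $\ell$ by $i-1$. Delete pieces as long as $\ell\ge\theta$ can be maintained.

Suppose first that some piece remains. In case (i) take $t=0$; then $\ell\le34m^4$. In case (ii) choose $t\le3m$ such that $0\le\ell<m$. There are at most $m$ steps of this kind, so (\ref{inv}) is preserved.

If no piece remains, let $t\ge0$ be minimal with $D_{i-1}\ge0$. Then $T_{i-1}$ is good in degree $i-1$ by [BE1]. If $t>0$, then $D_{i-1}<i$, so $\ell\ge\theta$ by (\ref{inv}). Moreover $e_i$ is then large. From $ie_i<N_n(i)=\frac{i+n}iN_n(i-1)$ we get $t\le ne_i/(i+n)+2\le0.1\,e$.

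In every step $e'\ge0.8\,e>nw_2$ and $v\ge0.2\,e$. In case (i) we have $\ell\ge32i^4$, and in case (ii) we have $v\ge32i^4$. Thus Lemma \ref{step} applies to every step.
\end{proof}

\section{Which scrolls lie on no hypersurface of degree $m$?}

From now on $r\ge7$, and $m$ is large with respect to $r$. All implied constants depend only on $r$. Note that $s\asymp m^{r-2}$, $\beta<\binom{m+1}2$ and $\pi<m/2$. For a vector bundle $E$ on a smooth curve let $\mu(E)$ be the least slope of a quotient bundle of $E$.

\begin{Theorem}\label{scroll}
There are a smooth curve $B$ of genus $\pi$, a bundle $E$ on $B$ of rank $2$ and degree $s$ with $\mu(E)\ge(s-1)/2$, and morphisms $f_0,f:\PP(E)\to\PP^r$ given by sections of $\OO(1)$ with the following properties:
\begin{enumerate}
\item[(i)] Neither image lies on a hypersurface of degree $m$.
\item[(ii)] $f_0$ is an embedding.
\item[(iii)] There are $2\varepsilon$ points on distinct fibres of $\PP(E)$ which $f$ identifies in pairs.
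\end{enumerate}
\end{Theorem}

For the proof we have to admit degenerate scrolls. A {\it scroll} will be a morphism from a connected nodal curve $B$ to the Grassmannian of lines in $\PP^r$. Equivalently it is a bundle $E$ of rank $2$ on $B$ with $r+1$ generating sections. Its degree is $\deg E$, its genus is $p_a(B)$, and $\kappa_m$ refers to the map $\PP(E)\to\PP^r$. A component of degree one is a plane ruled by a pencil of lines.

A {\it comb} consists of a scroll over $\PP^1$, its {\it back}, and of planes attached along distinct rulings, its {\it teeth}. The combs of total degree $a$ with $w$ teeth form an irreducible family $\CC(a,w)$. Put
$$Q_a(m):=a\binom{m+1}2+m+1 .$$
We call $\CC(a,w)$ {\it good in degree $m$} if its general member has $\kappa_m\le N_r(m)-Q_a(m)$.

Stable maps of genus $0$ to a Grassmannian can be smoothed together with marked points. Therefore a scroll of genus $0$ and degree $a>w$ which has $w$ planes among its end components is a limit of members of $\CC(a,w)$. In particular, if $\CC(a,w)$ is good in some degree, then so is $\CC(a,w')$ for $w'\le w$.

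Fix a hyperplane $H$. Let $Z\in\CC(a,w)$ be such that no ruling of its back lies in $H$. The back cuts out on $H$ a rational curve $R$ of degree $a-w$. The $j$-th tooth cuts out a line $\lambda_j$, which passes through the point $x_j\in R$ on the attaching ruling. We rule this tooth by the lines through $x_j$, so that $\lambda_j$ is one of its rulings. Now we {\it graft} pieces lying in $H$ onto the $\lambda_j$, using each $\lambda_j$ once:
\begin{enumerate}
\item[(a)] A fork: take a plane containing $\lambda_j$, ruled by the lines through a point of $\lambda_j$, and attach two more planes along two other rulings.
\item[(b)] A quadric which has $\lambda_j$ and $\lambda_k$ as rulings.
\item[(c)] A pair $\langle\lambda_j,z\rangle\cup\langle\lambda_k,z\rangle$ with $z\in H$. In the abstract scroll the two planes are end components which do not meet.
\end{enumerate}
For general choices the result is a scroll $X$ whose genus is the number of quadrics. The curve $R$ and the pieces, marked at the $x_j$, form a configuration $T$ in $H$, which we call the {\it trace} of $X$.

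For fixed numbers of pieces the scrolls $X$ form an irreducible family. If there are $\nu$ pairs, then $Z$ and the nodes of the pairs define a dominant map to $\CC(a,w)\times H^\nu$.

Moreover every configuration of the type of $T$ is a trace. Namely, through each marked point $x_j$ choose a line $\lambda_j$ on its piece as required in (a), (b), (c). Take a point $o\notin H$, let the back be the cone over $R$ with vertex $o$, and let the teeth be the planes $\langle o,\lambda_j\rangle$. Consequently, for general $X$ both $Z$ and $T$ are general.

If $X$ has degree $b$ and genus $q$, the formulas of Section 1 give
\begin{equation}\label{count}
\begin{split}
c_m(T)&=ma+1+(b-a)\binom{m+1}2-(m+1)q-\nu\\
&=Q_b(m)-Q_a(m-1)-(m+1)q-\nu .
\end{split}
\end{equation}

We first construct combs which have almost the desired degree. Put
$$B_m:=\frac{N_{r-1}(m)}{3\binom{m+1}2}\asymp m^{r-3}.$$

\begin{Lemma}\label{combs}
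There are integers $a_m,y_m$ such that for all large $m$:
\begin{enumerate}
\item[(i)] $\CC(a_m,2y_m)$ is good in degree $m$.
\item[(ii)] $a_m=a_{m-1}+3y_m$ and $0.6B_m\le y_m\le B_m$.
\item[(iii)] $D_m:=N_r(m)-Q_{a_m}(m)\asymp m^{13/4}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a large $m_1$ and put $a_{m_1}:=6$, $y_{m_1}:=1$. A general member of $\CC(6,2)$ is a quartic rational normal scroll together with two planes, each of which enlarges the span. Its Hilbert function is $Q_6$, so (i) holds for $m_1$.

Let $m>m_1$ and $a:=a_{m-1}$. Put $\eta:=m^{9/4}$ if $a\ge2m^{9/2}$, and $\eta:=m^{11/2}$ otherwise. Let $b_m$ be the greatest integer with
$$ma+1+3b_m\binom{m+1}2\le N_{r-1}(m)-\eta ,$$
and set $y_m:=\min(2y_{m-1},b_m)$ and $a_m:=a+3y_m$. By induction $Q_a(m-1)\le N_r(m-1)=\frac mrN_{r-1}(m)$, hence
\begin{equation}\label{third}
ma\le0.3\,N_{r-1}(m).
\end{equation}
Therefore $0.6B_m\le b_m\le B_m$. Also by induction $a\ge6y_{m-1}\ge3y_m$, and so $a_m\ge6y_m$.

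The family $\CC(a,y_m)$ is good in degree $m-1$. Graft $y_m$ forks onto its general member. The trace has degree $a-y_m\ge2a/3\ge2y_m$, and it is good in degree $m$ by (\ref{count}) and Proposition \ref{config}. By (\ref{horace}) the grafted scroll has $\kappa_m\le N_r(m)-Q_{a_m}(m)$. It has $2y_m$ planes as end components, which proves (i).

Since $B_m$ grows polynomially, $y_m=b_m$ for some $m$. This equality then holds for all greater $m$, because $1.2B_{m-1}\ge B_m$. Thus (ii) holds and $a_m\asymp m^{r-2}$. So eventually $\eta=m^{9/4}$ and $D_m-D_{m-1}=m^{9/4}+O(m^2)$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{scroll}]
a) Put $a:=a_{m-1}$ and $D:=D_{m-1}$. From $Q_s(m)=N+\beta$ we get
$$(s-a)\binom{m+1}2=N_{r-1}(m)+D+\beta-ma-1 .$$
By (\ref{third}) it follows that $0.6B_m\le(s-a)/3\le(1+o(1))B_m$. Choose integers $\nu$ and $y\ge0$ with
$$m^{7/2}\le\nu<m^{7/2}+3,\qquad s-a=3y+2\nu+2\pi .$$
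Then $w:=y+2\nu+2\pi\le(1+o(1))B_m\le2y_{m-1}$. Let $X$ be a general scroll obtained by grafting $y$ forks, $\pi$ quadrics and $\nu$ pairs onto a comb $Z\in\CC(a,w)$. It has degree $s$ and genus $\pi$. Let $z_1,\dots,z_\nu$ be the nodes of the pairs.

\smallskip
b) We claim that no non-zero form of degree $m-1$ vanishes on $Z$ and at $D$ of the points $z_j$. By Lemma \ref{combs} we have $\kappa_{m-1}(Z)\le D$. The $z_j$ are general points of $H$. So it suffices to show that no non-zero form of degree $m-1$ vanishes on $Z\cup H$, i.e.\ that $\kappa_{m-2}(Z)=0$.

A general member of $\CC(a_{m-2},0)$ has $\kappa_{m-2}\le D_{m-2}$. Attach $3y_{m-1}$ general teeth to it. Each tooth passes through a general point of $\PP^r$, and $3y_{m-1}\ge D_{m-2}$, so the resulting comb has $\kappa_{m-2}=0$. As $3y_{m-1}\ge w$, it is a limit of members of $\CC(a,w)$. This proves the claim.

\smallskip
c) The trace $T$ of $X$ has degree $a-w\asymp m^{r-2}$ and $O(m^{r-3})$ marked points. By (\ref{count})
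$$c_m(T)=N_{r-1}(m)+D+\varepsilon-\nu .$$
Since $\nu-D-\varepsilon\ge2m^2$, Proposition \ref{config} gives $\kappa_m(T)\le\nu-D-\varepsilon$.

Let $T^+$ arise from $T$ by augmenting all pairs with general tangent vectors $v_j$ of $H$ at $z_j$. Then $T^+$ is general of its type, and $c_m(T^+)=N_{r-1}(m)+D+\varepsilon$. Lower the degree of this type by the least $t$ for which $c_m$ becomes $\le N_{r-1}(m)-2m^2$. Then $t\asymp m^{9/4}$. By Proposition \ref{config} a general configuration of the new type has $\kappa_m<2m^2+m\le t$. Attaching $t$ general lines of $H$ to its curve, we obtain a limit of configurations of type $T^+$ with $\kappa_m=0$. Hence $\kappa_m(T^+)=0$.

Thus the $\nu$ functionals $F\mapsto\partial_{v_j}F(z_j)$ span the dual of the space of forms of degree $m$ on $H$ vanishing on $T$. This space has dimension at most $\nu-D-\varepsilon$. So we can split the indices into sets $I_1,I_2,I_3$ with $\nu-D-\varepsilon$, $D$ and $\varepsilon$ elements such that the functionals with $j\in I_1$ already span.

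\smallskip
d) For $j\in I_2$ replace $v_j$ by a vector transversal to $H$. For every $j\in I_1\cup I_2$ move the second plane $\langle\lambda,z_j\rangle$ of the $j$-th pair to $\langle\lambda,z_j+\xi v_j\rangle$, where $\xi\in\mathbb C$. This gives scrolls $X_\xi$ over the same nodal curve $B_0$, with $X_0=X$. We show that $\kappa_m(X_\xi)=0$ for general $\xi$.

Otherwise there is a power series $F_\xi$ of forms of degree $m$ vanishing on $X_\xi$, with $F:=F_0\ne0$. For $j\in I_1\cup I_2$ we have $F_\xi(z_j)=F_\xi(z_j+\xi v_j)=0$, hence $\partial_{v_j}F(z_j)=0$. By c) the form $F$ vanishes on $H$. Write $F=hF'$, where $h$ is the equation of $H$. Then $F'$ vanishes on $Z$. It also vanishes at the $D$ points $z_j$ with $j\in I_2$, since $\partial_{v_j}h\ne0$ for these. By b) we get $F'=0$, a contradiction.

\smallskip
e) Fix a general $\xi$, and let $E_0$ be the bundle on $B_0$ belonging to $X_\xi$. On each component corresponding to a quadric it is $\OO(1)^2$, and this has no $H^1$ after twisting down by the two nodes. The other components form a tree on which $E_0$ is globally generated. Hence $H^1(E_0)=0$.

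For $j\in I_3$ the node $z_j$ comes from two points of $\PP(E_0)$, and the fibres of $\OO(1)$ at these points are identified. The $\varepsilon$ conditions that a section of $E_0$ take equal values at them are independent. Indeed, a linear form on the plane $\langle\lambda,z_j\rangle$ which vanishes on $\lambda$ but not at $z_j$ extends by zero to a section of $E_0$.

It follows that the sections satisfying these conditions form a vector bundle over any small deformation of $B_0$, $E_0$, the $2\varepsilon$ points and the identifications. So the $r+1$ sections defining $X_\xi$ can be carried along, and $\kappa_m$ remains zero. Vector bundles on curves are unobstructed. Hence we may first smooth $B_0$, and then deform the bundle to one which is semistable (if $\pi\ge1$) or balanced (if $\pi=0$). This yields $B$, $E$ and $f$.

As $\mu(E)>2\pi$, the bundle $\OO(1)$ is very ample on $\PP(E)$. A general choice of $r+1$ sections defines an embedding $f_0$, and it has $\kappa_m=0$ by semicontinuity.
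\end{proof}

\section{Curves on surfaces of least degree and the maximal genus}

Let $E$ be a bundle of rank $2$ and degree $s$ on a smooth curve $B$ of genus $q$. We write $p:X=\PP(E)\to B$ for the projection and $L$ for the class of $\OO(1)$. Let $\tilde C\subset X$ be an integral curve with $L\cdot\tilde C=d$ and of degree $n+1\ge1$ over $B$. The sheaf $\OO(nL-\tilde C)$ has degree $-1$ on the fibres, so $p_*\OO_{\tilde C}(nL)=\Sym^nE$. Comparing Euler characteristics we find
\begin{equation}\label{genus}
p_a(\tilde C)=nd+1-P(n)-(n+1)(\pi-q).
\end{equation}
We shall use that $\mu(\Sym^kE)=k\mu(E)$, and that a bundle with $\mu>2q-2$ has no $H^1$.

\begin{Proposition}\label{lower}
For every $d>ms$ we have $\Gs(d)\ge g(d)$ and $G(d)\ge g(d)+\varepsilon$.
\end{Proposition}

\begin{Proposition}\label{upper}
Let $S\subset\PP^r$ be an integral surface which lies on no hypersurface of degree $m$. Then $\deg S\ge s$. If $\deg S=s$ and $d$ is large with respect to $r$ and $m$, then every integral curve $C\subset S$ of degree $d$ has $p_a(C)\le g(d)+\varepsilon$. If moreover $C$ is smooth, then $p_a(C)\le g(d)$.
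\end{Proposition}

These two propositions yield our main result.

\begin{Theorem}\label{main}
Let $r\ge7$, $m\ge m_0(r)$ and $d\ge d_0(r,m)$. Then
$$\Gs(d)=g(d)\qquad\text{and}\qquad G(d)=g(d)+\varepsilon .$$
\end{Theorem}

\begin{proof}
By the main theorem of [CCD], an integral non-degenerate curve of degree $d$ in $\PP^r$ which lies on no surface of degree $\le s$ has arithmetic genus at most $d^2/(2s+2)+O(d)$. Here $r$ and $s$ are fixed and $d\to\infty$. On the other hand $g(d)=d^2/(2s)+O(d)$. So for large $d$ a curve with $p_a\ge g(d)$ lies on an integral surface of degree $\le s$. If the curve lies on no hypersurface of degree $m$, the same is true of this surface. Now apply Propositions \ref{lower} and \ref{upper}.
\end{proof}

The proofs of the propositions require two lemmas. The estimate at the beginning of the next proof is that of [DM], Corollary 2.2.

\begin{Lemma}\label{surface}
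Let $S$ be as in Proposition \ref{upper}. Then $\deg S\ge s$. If $\deg S=s$, the normalization of $S$ is a scroll $f:X=\PP(E)\to S$ over a smooth curve $B$ of genus $q\le\pi$, with $f^*\OO(1)=\OO(L)$. Moreover:
\begin{enumerate}
\item[(i)] $H^1(\Sym^mE(-\dd))=0$ for all effective divisors $\dd$ on $B$ of degree $\le m^4$.
\item[(ii)] The forms of degree $m$ have codimension $(m+1)(\pi-q)+\varepsilon\le\beta$ in $H^0(X,mL)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $X$ be the minimal resolution of the normalization of $S$, and let $L$ be the hyperplane class. Let $\Gamma$ be the preimage of a general hyperplane. It is a smooth connected curve of some genus $q$. With $a:=\deg S$, the theorems of Riemann--Roch and Clifford give
$$N\le h^0(X,mL)\le\sum_{i=0}^mh^0(\Gamma,iL)\le Q_a(m)-m\min(q,a/2).$$
Hence $a\ge s$. Now let $a=s$. Then $mq\le\beta$, so $q\le m$.

Since $K_X\cdot L=2q-2-s<0$, the surface $X$ is birationally ruled and $K_X^2\le9$. Therefore $(K_X+L)^2=K_X^2+4q-4-s<0$. By the cone theorem $K_X+L$ is negative on an extremal ray on which $K_X$ is negative. This ray is not spanned by a $(-1)$-curve, for $L$ would vanish on it, contrary to the minimality of the resolution. Nor is $X=\PP^2$, since then $s\le4$. So $X$ is a $\PP^1$-bundle, and $L$ has degree $1$ on its fibres. Thus $X=\PP(E)$, where $E$ is globally generated of degree $s$. The base has genus $q$, because $\Gamma$ is a section.

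Next we bound $\mu(E)$ from below. Suppose that $\delta:=\mu(E)<s/2$. Then $E$ has a quotient line bundle $M$ of degree $\delta\ge0$, which defines a section $\Sigma\subset X$. Send a form of degree $m$ to the restrictions to $\Sigma$ of its $r+1$ partial derivatives, which lie in $H^0(M^{m-1})$. The kernel of this map embeds into $H^0(X,mL-2\Sigma)$. The bundle $p_*\OO(mL-2\Sigma)$ is filtered by line bundles of the degrees $(m-j)\delta+j(s-\delta)$ for $j=2,\dots,m$. Hence
$$N\le(r+1)(m\delta+1)+Q_s(m)-s .$$
As $Q_s(m)=N+\beta$, we obtain in every case
$$m\mu(E)\ge\frac{s-\beta}{r+1}-1>m^4+2q .$$
This proves (i). It also shows that $L$ is ample, so $X$ is the normalization of $S$. Finally $h^0(X,mL)=Q_s(m)-(m+1)q$, which gives (ii) and $q\le\pi$.
\end{proof}

\begin{Lemma}\label{conductor}
Let $S$ be as in Lemma \ref{surface}, with $\deg S=s$. There is an effective divisor $\dd$ on $B$ of degree $\le m^4$ such that $J:=\OO_X(-p^*\dd)$ satisfies $f_*J\subset\OO_S$.
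\end{Lemma}

\begin{proof}
For an effective divisor $\dd$ let $\phi(\dd)$ be the codimension of the image of the forms of degree $m$ in $H^0(\dd,\Sym^mE)$. By Lemma \ref{surface} we have $\phi(\dd)\le\beta$ whenever $\deg\dd\le m^4$. Note that $(\beta+1)^2\le m^4$.

Start with $\dd=0$. As long as some effective $\ee$ of degree $\le\beta+1$ has $\phi(\dd+\ee)>\phi(\dd)$, replace $\dd$ by $\dd+\ee$. The process stops after at most $\beta$ steps. Then $\phi(\dd+\ee)=\phi(\dd)$ for all such $\ee$. This means that the forms of degree $m$ which lie in $H^0(J(mL))$ map onto $H^0(\ee,\Sym^mE(-\dd))$.

Let $\Phi:=f^{-1}(z)$ be the scheme-theoretic fibre over a point $z\in S$. Since $f$ embeds every ruling, $p$ maps $\Phi$ isomorphically onto a divisor $\ee$ of $B$. We have $\deg\ee\le\beta+1$. Otherwise take a subscheme of $\Phi$ of length $\beta+2$. It imposes independent conditions on $H^0(X,mL)$ by \ref{surface}(i), but only one condition on the forms of degree $m$. This contradicts \ref{surface}(ii).

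The space $H^0(\ee,\Sym^mE(-\dd))$ maps onto $H^0(\Phi,J(mL)|_\Phi)$. Dividing forms by the $m$-th power of a linear form which does not vanish at $z$, we see that $\OO_{S,z}\cap(f_*J)_z$ maps onto $(f_*J)_z/\mathfrak m_z(f_*J)_z$. Nakayama's lemma gives $(f_*J)_z\subset\OO_{S,z}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
By Lemma \ref{surface} we may assume that $\deg S=s$. By Lemma \ref{conductor} the map $f$ is an isomorphism away from finitely many lines. So $C$ is the birational image of an integral curve $\tilde C\subset X$, of degree $n+1\ge1$ over $B$. If $C$ is smooth, then $\tilde C\cong C$, and (\ref{genus}) gives $p_a(C)\le g(d)$.

In general we have to bound $p_a(C)-p_a(\tilde C)$, which is the length of $f_*\OO_{\tilde C}/\OO_C$. With $\dd$ as in Lemma \ref{conductor} put
$$A:=\bigoplus_{k\ge0}H^0(\dd,\Sym^kE),$$
and let $\bar A$ be the quotient of $A$ by the image of the homogeneous coordinate ring of $\PP^r$. The sheaf $f_*\OO_{\tilde C}/\OO_C$ is a quotient of $f_*(\OO_{\tilde C}/J\OO_{\tilde C})$. After twisting by $\OO(n)$, the latter has the space of sections $A_n$, because $p_*\OO_{\tilde C}(nL)=\Sym^nE$. The forms of degree $n$ map to zero in $(f_*\OO_{\tilde C}/\OO_C)(n)$. Hence
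\begin{equation}\label{length}
p_a(C)-p_a(\tilde C)\le\dim\bar A_n .
\end{equation}
If $n<m$, then (\ref{genus}) and (\ref{length}) show that $p_a(C)-md$ is bounded above in terms of $m$. So $p_a(C)<g(d)$ for large $d$. Assume now that $n\ge m$.

Two general linear forms $x,y$ generate $E$ along $\dd$. Therefore $A$, and with it $\bar A$, is a $\mathbb C[x,y]$-module generated in degree $0$. So $\bar A$ has a filtration whose quotients are modules $\mathbb C[x,y]/I$ with homogeneous ideals $I$. By Lemma \ref{surface}
$$\dim\bar A_m\le(m+1)(\pi-q)+\varepsilon .$$
As $\varepsilon\le m$, at most $\pi-q$ of these ideals have $I_m=0$. For each of them the Hilbert function of $\mathbb C[x,y]/I$ grows by at most one in each degree. For the other ideals it does not grow beyond degree $m$. Consequently
$$\dim\bar A_n\le(n+1)(\pi-q)+\varepsilon .$$
Together with (\ref{genus}) and (\ref{length}) this gives $p_a(C)\le nd+1-P(n)+\varepsilon\le g(d)+\varepsilon$.
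\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Take $X=\PP(E)$, $f_0$ and $f$ from Theorem \ref{scroll}. The map $f$ is finite because $L$ is ample. It is birational onto its image, since that image has degree $\ge s$ by Lemma \ref{surface}.

The maximum defining $g(d)$ is attained at $n:=\lfloor(d-1+\pi)/s\rfloor\ge m$. Let $\mathfrak j$ be a divisor on $B$ of degree $(n+1)s-d<s+\pi$. Then
$$\mu(\Sym^{n+1}E(-\mathfrak j))>2\pi+2\varepsilon .$$
So the system $|(n+1)L-p^*\mathfrak j|$ is very ample, and it remains so after we subtract the fibres through the $2\varepsilon$ points of \ref{scroll}(iii). Moreover it cuts out the complete linear system on the union of these fibres. Hence a general member $\tilde C$ through the $2\varepsilon$ points is transversal to these fibres. By Bertini's theorem it is smooth and connected, and $f$ is birational on it. It has degree $d$, and by (\ref{genus}) its genus is $g(d)$.

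Thus $f_0(\tilde C)$ is smooth of genus $g(d)$, and $f(\tilde C)$ is integral of arithmetic genus at least $g(d)+\varepsilon$. A form of degree $m$ vanishing on one of these curves would vanish on the corresponding image of $X$, because $d>ms$. Hence it is zero.
\end{proof}

For smaller $d$ a variant of Castelnuovo's argument shows that the curves just constructed are still nearly extremal.

\begin{Theorem}\label{alld}
Let $r\ge7$, $m\ge m_0(r)$ and $d>ms$. Put $U(d):=\max_{n\in\mathbb N}\bigl(n(d-1)-\sigma\binom{n+1}2\bigr)$. Then
$$\Bigl(1-\frac3\sigma\Bigr)U(d)\le\Gs(d)\le G(d)\le U(d).$$
If $\sigma$ is an integer, then $\Gs(d)=G(d)=g(d)$.
\end{Theorem}

\begin{proof}
Let $C$ be an integral curve of degree $d$ on no hypersurface of degree $m$, and let $\Gamma$ be a general hyperplane section. Let $u(n)+1$ be the rank of $H^0(\OO_C(n))\to H^0(\OO_\Gamma(n))$, and put $V(n):=u(1)+\dots+u(n)$. Then
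$$p_a(C)=\sum_{n\ge1}(d-1-u(n)),\qquad V(m)=h^0(\OO_C(m))-m-1\ge\sigma\binom{m+1}2 .$$
By the uniform position theorem $u(i+j)\ge\min(d-1,u(i)+u(j))$; see [ACGH], Chapter III.

Let $k\ge m$ be minimal such that $u(n)=d-1$ for all $n>k$. Then $p_a(C)=k(d-1)-V(k)$. For $m<n\le k$ we have $u(n)<d-1$. Adding the inequalities $u(n)\ge u(i)+u(n-i)$ for $0<i<n$ gives $(n-1)u(n)\ge2V(n-1)$, that is,
$$\frac{V(n)}{n(n+1)}\ge\frac{V(n-1)}{(n-1)n}.$$
Hence $V(k)\ge\sigma\binom{k+1}2$ and $p_a(C)\le U(d)$.

The maximum $U(d)$ is attained at $n=\lfloor(d-1)/\sigma\rfloor\ge m$. For this $n$ we have $U(d)\ge\sigma\binom n2$ and $g(d)\ge U(d)-(s-\sigma)\binom{n+1}2$. If $\sigma=s$, then $g(d)=U(d)$. Proposition \ref{lower} completes the proof.
\end{proof}

\begin{Example}\label{ex}
Let $\sigma$ be non-integral, and write $d-1=ns+e$ with $0\le e<s$. For fixed $r$ and $m$ the upper bound of [DM] is
$$s\binom n2+n\bigl(e+\lfloor\beta/m\rfloor\bigr)+O(1).$$
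In Theorem \ref{main} the number $\lfloor\beta/m\rfloor$ is replaced by $\pi=\lfloor\beta/(m+1)\rfloor$, and the two can differ. For $r=7$ we have
$$\sigma=\frac2m\Bigl(\frac{(m+2)\cdots(m+7)}{7!}-1\Bigr).$$
This is a polynomial in $m$ whose values modulo $\mathbb Z$ have the period $5040$. For $m\equiv720\pmod{5040}$ one finds $\sigma\equiv43/70\pmod{\mathbb Z}$. Hence
$$\beta=\frac{27m(m+1)}{140},\qquad\pi=\Bigl\lfloor\frac{27m}{140}\Bigr\rfloor,\qquad\varepsilon=\frac{6(m+1)}7,\qquad\Bigl\lfloor\frac\beta m\Bigr\rfloor=\pi+1 .$$
For all large $m$ in this residue class the bound of [DM] therefore exceeds $G(d)$ by $d/s+O(1)$.
\end{Example}

The formula of Theorem \ref{main} cannot hold without restrictions on $r$ and $m$. For $r=6$ and $m=2$ the curves on a projected Veronese surface of degree $9$ have greater genus ([DM]). We do not know whether it holds for $r=5$ and $r=6$ when $m$ is large.

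\end{document}
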